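# Optimal bound on quantum depletion from light scattering by a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strengths of Bragg resonances are shown to bound the quantum depletion of a Bose gas from below, for any trap, interaction, temperature and atom number. For any finite set of wavevectors, the bound is the best possible for a large, weakly depleted condensate. Applied to the trap-averaged line strength of a Thomas-Fermi condensate, it returns the entire Bogoliubov depletion. A ground state whose depletion is close to the bound must have the one-body density matrix and the pair correlations of a Bogoliubov vacuum.

---

Scattering experiments measure density correlations, whereas Bose-Einstein condensation is a property of the one-body density matrix. Passing from one to the other usually requires a model of the fluid. Stamper-Kurn *et al.* [1] found that light excites phonons in a trapped condensate much more weakly than free particles, and interpreted this through Bogoliubov theory as evidence of quantum depletion and correlated pairs. The line strength was later followed over a wide range of wavevectors [2] and agrees with a local density approximation [1,3]. The depletion has been measured separately [4], and a proof of its Bogoliubov value for uniform dilute hard spheres has recently appeared [5].

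What the line strength implies *without* a model is known for a uniform gas. With condensate fraction $f_0$ and static structure factor $S(\mathbf q)\le f_0$, Pitaevskii and Stringari [6,7] showed that the momentum distribution obeys

$$
n_{\mathbf q}\ \ge\ \frac{[f_0-S(\mathbf q)]^2}{4f_0S(\mathbf q)} ,\tag{1}
$$

with equality in Bogoliubov theory at zero temperature. There is also an accurate empirical estimate of $f_0$ from $S(\mathbf q)$ [8].

Equation (1) does not reach the conditions of Refs. [1,2]. In a trap, momentum no longer labels the modes, and the signal is an average over densities. Moreover, at temperature $T$ and chemical potential $\mu$, Bogoliubov theory gives $S(\mathbf q)\ge 2k_BT/(\hbar\omega_q^0+2\mu)$, where $\omega^0_q=\hbar q^2/2m$. Once $k_BT>\mu$, Eq. (1) says nothing about long-wavelength phonons. Its thermal counterparts [7] bound the total occupation, and do not single out the part caused by interactions.

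In this Letter, we derive an exact trace inequality which removes both restrictions. Its input is the net Bragg signal and the shape of the condensate. We show that it recovers the full depletion of a trapped dilute gas, that it cannot be improved, and that states which nearly saturate it are paired as in Bogoliubov theory. Finally, we use the width of the line to go beyond Eq. (1) in a uniform fluid.

Consider $N$ bosons with hamiltonian $\mathcal H=\sum_l p_l^2/2m+U(\mathbf r_1,\dots,\mathbf r_N)$. The real potential $U$ includes the trap and arbitrary interactions [9], and the spectrum is discrete. The eigenstates $|\alpha\rangle$ are chosen real. Their populations $p_\alpha$ are a non-increasing function of the energy $E_\alpha$, as in ground and thermal states. For two operators, define

$$
(B,C)=\sum_{E_\beta>E_\alpha}(p_\alpha-p_\beta)\,\langle\beta|B|\alpha\rangle^*\langle\beta|C|\alpha\rangle ,\qquad \|B\|^2=(B,B).
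$$

Thus $\|B\|^2$ is the strength of absorption minus stimulated emission driven by $B$. Expanding a commutator in eigenstates, and separating upward from downward transitions, gives

$$
\langle[B^\dagger,C]\rangle=(B,C)-(C^\dagger,B^\dagger).\tag{2}
$$

For $\hat\rho^\dagger(\mathbf q)=\sum_l e^{i\mathbf q\cdot\mathbf r_l}$, this norm gives the net line strength that Bragg spectroscopy measures [10],

$$
A(\mathbf q)=\frac{\|\hat\rho^\dagger(\mathbf q)\|^2}{N}=\int_0^\infty[S(\mathbf q,\omega)-S(-\mathbf q,-\omega)]\,d\omega .
$$

At $T=0$ it is the inelastic static structure factor.

Let $\varphi$ be the real eigenfunction of the one-body density matrix $\gamma$ with the largest eigenvalue $N_0$, and put $N_+=N-N_0$ and $Q=1-|\varphi\rangle\langle\varphi|$. For a real orthonormal basis $\chi_j$ of the functions orthogonal to $\varphi$, the operator $Y_j=\hat a^\dagger_\varphi\hat a_{\chi_j}$ returns an atom to the condensate. We define the quantum depletion $N_Q$ as the net weight of those transitions in which this return *costs* energy:

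$$
(N_0+1)N_Q=\sum_j\|Y_j\|^2\le\sum_j\langle Y_j^\dagger Y_j\rangle=(N_0+1)N_+-\mathrm{Var}\,\hat N_0 .\tag{3}
$$

Here $\hat N_0=\hat a_\varphi^\dagger\hat a_\varphi$. The definition is independent of the basis, and $N_Q\le N_+$, so every lower bound on $N_Q$ also bounds the total depletion. In the ground state, the inequality in Eq. (3) is an equality. For an ideal gas $N_Q=0$ at all temperatures. In Bogoliubov theory, $N_Q$ is the weight $\sum v^2$ of the negative-frequency branch [11], with the thermal population removed.

Now assign to the measured wavevectors any finite non-negative weight $d\lambda(\mathbf q)$, discrete or continuous. It defines the positive trace-class operator

$$
K=QK_0Q,\qquad K_0(\mathbf r,\mathbf r')=\varphi(\mathbf r)\varphi(\mathbf r')\int\cos[\mathbf q\cdot(\mathbf r-\mathbf r')]\,d\lambda(\mathbf q).
$$

Take the $\chi_j$ to be its eigenfunctions, with eigenvalues $\kappa_j\le\kappa_{\max}$, and write

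$$
G(\kappa)=\frac{\sqrt{1+4\kappa}-1}{2},\qquad \tau_j=\frac{G(\kappa_j)}{1+G(\kappa_j)},\qquad Z_j=Y_j+\tau_jY_j^\dagger .
$$

Our main result is that, for every $N$ and every $\lambda$,

$$
\boxed{\;(N_0+1)N_Q\ \ge\ N_0\,\mathrm{Tr}\,G(K)-N\!\int\! A\,d\lambda-N_+G(\kappa_{\max})+\tfrac14\sum_j\|Z_j\|^2\;}\tag{4}
$$

The last term may be dropped, and the one before it amounts to an error of order one atom when $\kappa_{\max}$ and $N/N_0$ are bounded. The bound is linear in the data.

To prove Eq. (4), we combine the Bragg probes into probes which each couple the condensate to a single $\chi_j$. Let $\mathbf e_{\mathbf q}(\mathbf r)=(\cos\mathbf q\cdot\mathbf r,\ \sin\mathbf q\cdot\mathbf r)$. For $\kappa_j>0$, set

$$
\mathbf b_j(\mathbf q)=\kappa_j^{-1/2}\!\int\!\chi_j\varphi\,\mathbf e_{\mathbf q}\,d^3r,\qquad g_j(\mathbf r)=\int\mathbf b_j\cdot\mathbf e_{\mathbf q}(\mathbf r)\,d\lambda,\qquad F_j=\sum_l g_j(\mathbf r_l),
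$$

and for $\kappa_j=0$ set $F_j=0$. The eigenvalue equation for $K$ shows that $Qg_j\varphi=\sqrt{\kappa_j}\,\chi_j$ and that $\int\mathbf b_i\cdot\mathbf b_j\,d\lambda=\delta_{ij}$. Bessel's inequality, applied to each real matrix element $\langle\beta|\sum_l\mathbf e_{\mathbf q}(\mathbf r_l)|\alpha\rangle$ as a function of $\mathbf q$, then gives

$$
\sum_j\|F_j\|^2\le N\int A\,d\lambda .\tag{5}
$$

Put $\Delta_j=N_0-\langle\chi_j|\gamma|\chi_j\rangle$. Since $\gamma\varphi=N_0\varphi$, the commutators have the exact averages

$$
\langle[Y_j,Y_j^\dagger]\rangle=\Delta_j,\qquad\langle[Y_j,F_j]\rangle=\langle\chi_j|g_j\gamma-\gamma g_j|\varphi\rangle=\sqrt{\kappa_j}\,\Delta_j .
$$

Dropping the index, Eq. (2) turns these into $\|Y^\dagger\|^2-\|Y\|^2=\Delta$ and $(Y^\dagger,F)-(F,Y)=\sqrt\kappa\,\Delta$. All the scalar products are real.

Choose $0\le\vartheta<\pi/4$ with $\tan2\vartheta=2\sqrt\kappa$. Then $\sqrt\kappa\sin2\vartheta-\sin^2\vartheta=G(\kappa)$ and $\tan^2\vartheta=\tau$. Expanding the squares verifies the identity [12]

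$$
\|Y\|^2+\|F\|^2-\Delta\,G(\kappa)=\|R_1\|^2+\|R_2\|^2,\tag{6}
$$

where

$$
R_1=Y\cos\vartheta+F\sin\vartheta,\qquad R_2=Y^\dagger\sin\vartheta-F\cos\vartheta .
$$

Because $R_1\cos\vartheta+R_2\sin\vartheta=Z\cos^2\vartheta$ and $\cos^2\vartheta\ge1/2$, the right side of Eq. (6) is at least $\|Z\|^2/4$. We sum over $j$, and use Eq. (5) and $\sum_j\langle\chi_j|\gamma|\chi_j\rangle=N_+$. This proves Eq. (4).

For a uniform gas of density $n$, the eigenvalues of $K$ are simply the weights $\lambda_{\mathbf q}=\lambda_{-\mathbf q}$. In the thermodynamic limit, maximizing $f_0G(\lambda_{\mathbf q})-\lambda_{\mathbf q}A(\mathbf q)$ gives

$$
\frac{N_Q}{N}\ge\frac1n\int_{A<f_0}\frac{d^3q}{(2\pi)^3}\,\frac{[f_0-A(\mathbf q)]^2}{4f_0A(\mathbf q)} .
$$

At $T=0$, this is the integral of the known Eq. (1). At $T>0$, it involves the net signal $A\le S$ and bounds the quantum part of the depletion alone. Bogoliubov theory, in which $A$ is independent of temperature, saturates it even when $S>1$.

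In a trap, one might expect the average over densities to lose information. At leading order it does not. Write the condensate density as $N_0\varphi^2=n_c\,x(\mathbf r)$, with peak value $n_c$. Suppose that the normalized signal $(N/N_0)A(\mathbf q)$ follows the curve of Ref. [1],

$$
\bar A(q)=\int\varphi^2\,s(q,\mathbf r)\,d^3r,\qquad s(q,\mathbf r)=\Big[1+\frac{2x(\mathbf r)}{(q\xi)^2}\Big]^{-1/2}.\tag{7}
$$

The healing length $\xi$ enters only as the parameter of this curve, and defines a length $a$ by $\xi^{-2}=8\pi n_ca$.

Consider a sequence of clouds with $N\to\infty$, radii $R_i/\xi\to\infty$, and $N_0/N$ bounded below. Let $x$ converge in the mean, as a function of the $r_i/R_i$, to the Thomas-Fermi parabola. Let the signal approach Eq. (7), or stay below it, locally uniformly in $0<q\xi<\infty$. Then

$$
N_Q\ \ge\ [1-o(1)]\ \frac{5\sqrt\pi}{8}\,N_0\sqrt{n_ca^3}.\tag{8}
$$

This is the *entire* depletion that Bogoliubov theory predicts in a harmonic trap [13].

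To derive Eq. (8), take

$$
d\lambda=\frac{N_0}{n_c}\,\ell(q)\,\frac{d^3q}{(2\pi)^3},\qquad \ell(q)=\frac{\zeta(q\xi)}{2(q\xi)^2},
$$

where $0\le\zeta\le1$ is smooth and compactly supported away from zero. The Fourier transform $\check\ell$ is bounded and integrable, and

$$
\mathrm{Tr}\,K_0^k=\int\prod_{i=1}^kx(\mathbf r_i)\,\check\ell(\mathbf r_i-\mathbf r_{i+1})\,d^3r_i,\qquad\mathbf r_{k+1}=\mathbf r_1 .
$$

As $R_i/\xi\to\infty$, dominated convergence allows every $x(\mathbf r_i)$ to be replaced by $x(\mathbf r_1)$. Hence $\mathrm{Tr}\,K_0^k$ is asymptotic to $\int(x\ell)^k\,d^3r\,d^3q/(2\pi)^3$, which grows as $R_1R_2R_3/\xi^3$ [14].

The spectrum of $K_0$ stays bounded. Approximating $G(\kappa)/\kappa$ uniformly by polynomials therefore extends the asymptotics to $\mathrm{Tr}\,G(K_0)$. By interlacing of eigenvalues, the projection $Q$ changes this trace by only a bounded amount. Equation (4) now gives

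$$
N_Q\ge[1-o(1)]\int\frac{d^3r\,d^3q}{(2\pi)^3}\,\big[G(x\ell)-x\ell\,s\big].
$$

At $\zeta=1$ one has $s=G'(x\ell)$. Since $G$ is concave, the bracket increases from $0$ to $(1-s)^2/4s$ as $\zeta$ goes from $0$ to $1$. We may thus remove the cutoff by monotone convergence, after taking the limit. The $q$ integral then equals $\sqrt2\,x^{3/2}/12\pi^2\xi^3$, and the density-weighted mean of $x^{1/2}$ is $15\pi/64$. This proves Eq. (8).

We next show that no better bound can be drawn from the same data. Let $\varphi$ be the ground state of a one-body trap, and prescribe strengths $A_i>0$ at finitely many wavevectors $\mathbf q_i$. Then $K=\sum_i\lambda_iK_i$, where $K_i$ corresponds to unit weight at $\mathbf q_i$. Define

$$
N_{\min}=\max_{\lambda_i\ge0}\Big[\mathrm{Tr}\,G(K)-\sum_i\lambda_iA_i\Big].\tag{9}
$$

The maximum exists because the trace grows only as a square root. Consider states with $N\to\infty$ and $N_0/N\to1$, whose condensate orbitals tend to $\varphi$ and for which $\limsup A(\mathbf q_i)\le A_i$. By Eq. (4), they satisfy $\liminf N_Q\ge N_{\min}$. There are ground states of this kind with $N_Q$ and $N_+$ both tending to $N_{\min}$.

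To construct them, use the maximizing weights. They satisfy $\mathrm{Tr}[G'(K)K_i]\le A_i$, with equality where $\lambda_i>0$. With $s_j=G'(\kappa_j)=(1+4\kappa_j)^{-1/2}$, it follows that

$$
N_{\min}=\mathrm{Tr}[G(K)-KG'(K)]=\sum_j\frac{(1-s_j)^2}{4s_j}.
$$

Let $\chi_j$ diagonalize $K$ in the finite-dimensional span of the components of the $Q\varphi\,\mathbf e_{\mathbf q_i}$. The functions $h_j=\chi_j/\varphi$ are bounded. Take

$$
\Psi\propto J(X)\prod_l\varphi(\mathbf r_l),\qquad J=\exp\Big[-\sum_j\frac{1-s_j}{4s_j}X_j^2\Big],\qquad X_j=\frac{1}{\sqrt N}\sum_lh_j(\mathbf r_l).
$$

Being nodeless, $\Psi$ is the ground state for the potential $U=\hbar^2\sum_l\nabla_l^2\Psi/2m\Psi$.

Under the product distribution $\prod_l\varphi^2(\mathbf r_l)$, the $X_j$ tend to independent standard Gaussians and have bounded fourth moments. Under $\Psi^2$, their covariance therefore tends to $s_j\delta_{jk}$. Consequently $A(\mathbf q_i)\to\mathrm{Tr}[G'(K)K_i]\le A_i$.

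The number of atoms outside $\varphi$ is $N\,\mathbb E[\mathrm{Var}_1J]/\mathbb E[J^2]$. Here $\mathbb E$ refers to the product distribution, and $\mathrm{Var}_1$ is the variance over $\mathbf r_1$. The dependence of $X_j$ on $\mathbf r_1$ is $h_j(\mathbf r_1)/\sqrt N$, and $J$ has bounded second derivatives. Thus $N\,\mathrm{Var}_1J=|\nabla_XJ|^2+O(N^{-1/2})$, and the number outside $\varphi$ tends to $\sum_j(1-s_j)^2/4s_j=N_{\min}$. This number is an upper bound on $N_+\ge N_Q$, and its boundedness forces the condensate orbital to tend to $\varphi$. The lower bound then fixes both limits.

The last term of Eq. (4) accounts for the second conclusion of Ref. [1], the presence of correlated pairs. Set $u_j^2=1/(1-\tau_j^2)$ and $v_j=\tau_ju_j$. Then $u_jZ_j/\sqrt{N_0}$ has the form of a Bogoliubov quasi-particle operator. Suppose that the gas is in its ground state $\Psi$, and that $N_+$ has also been measured. Its relative excess $\delta$ over the bound is defined by

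$$
\delta\,NN_+=(N_0+1)N_++N\!\int\! A\,d\lambda+N_+G(\kappa_{\max})-N_0\,\mathrm{Tr}\,G(K).
$$

Since $\langle Z_j\rangle=0$, Eq. (4) states that

$$
(N_0+1)(N_+-N_Q)+\tfrac14\sum_j\langle Z_j^\dagger Z_j\rangle\le\delta\,NN_+ .\tag{10}
$$

For small $\delta$, the quasi-particle operators nearly annihilate the state. Applying the Schwarz inequality to $\langle Y_jZ_j\rangle$ gives the pair amplitudes:

$$
\sum_j\frac{\big|\langle Y_j^2\rangle+\tau_j\langle Y_jY_j^\dagger\rangle\big|^2}{\langle Y_jY_j^\dagger\rangle}\le4\delta\,NN_+ .\tag{11}
$$

They thus have the sign and size given by the Bogoliubov relation $u_jv_j=\tau_ju_j^2$, with a relative rms error of order $\sqrt\delta$. For a dilute Thomas-Fermi cloud whose $N_+$ approaches the right side of Eq. (8), $\delta$ can be made arbitrarily small by the choice of $\zeta$.

The density matrix of the depleted atoms, $\gamma_+=Q\gamma Q$, is fixed as well. In trace norm,

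$$
\frac1{N_+}\Big\|\gamma_+-\frac{N_0}{N}\sum_jv_j^2|\chi_j\rangle\langle\chi_j|\Big\|_1\le\frac{N_+}{N}+u_{\max}^2\Big(4\sqrt\delta+5\delta+\frac1N\Big).\tag{12}
$$

To see this, let $M_{ij}=\langle Y_i^\dagger Y_j\rangle$, and regard $\tau$ and $v$ as diagonal matrices. The vectors $Y_j^\dagger\Psi$ have Gram matrix $M+N_0-\gamma_+$. Taking Gram matrices on both sides of $\tau_jY_j^\dagger\Psi=Z_j\Psi-Y_j\Psi$ gives

$$
M-\tau M\tau=N_0\tau^2-\tau\gamma_+\tau+E,\qquad\|E\|_1\le(4\sqrt\delta+4\delta)NN_+ .
$$

The estimate of $E$ follows from Eq. (10), $\mathrm{Tr}\,M\le NN_+$, and the Schwarz inequality for Hilbert-Schmidt norms. Since $v^2-\tau v^2\tau=\tau^2$, we obtain

$$
(1-\tau_{\max}^2)\,\|M-N_0v^2\|_1\le\|E\|_1+N_+ .
$$

Finally, $N\gamma_+-M$ is positive, because $\hat N_0+1\le N$ whenever an atom is outside the condensate. By Eqs. (3) and (10), its trace is at most $\delta NN_++N_+^2$. Adding the two estimates proves Eq. (12).

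For a strongly depleted uniform fluid, the shape of the line holds further information. Let $\bar\omega$ be the mean frequency of the net spectrum and $w\bar\omega$ its rms width. The $f$-sum rule gives $\bar\omega=\omega_q^0/A$. Take $Y=\hat a_0^\dagger\hat a_{\mathbf q}$, assume $\Delta=N_0-n_{\mathbf q}>0$, and set

$$
C=\hat\rho^\dagger(\mathbf q)-[\mathcal H,\hat\rho^\dagger(\mathbf q)]/\hbar\bar\omega .
$$

Only the kinetic energy contributes to this commutator, so $\langle[Y,C]\rangle=(1-A)\Delta$. The matrix elements of $C$ and $C^\dagger$ are those of $\hat\rho^\dagger$ and $\hat\rho$ multiplied by $1-\omega/\bar\omega$ and $1+\omega/\bar\omega$. Hence $\|C\|^2=NAw^2$ and $\|C^\dagger\|^2=NA(4+w^2)$.

Equation (2) gives $|1-A|\Delta\le\|Y^\dagger\|\|C\|+\|C^\dagger\|\|Y\|$. Writing $\|Y\|^2=\Delta\sinh^2\theta$, so that $\|Y^\dagger\|^2=\Delta\cosh^2\theta$, we find

$$
\theta\ \ge\ \sinh^{-1}\!\Big(\sqrt{\frac{\Delta}{N}}\,\frac{|1-A|}{2\sqrt A}\Big)-\sinh^{-1}\frac w2 .\tag{13}
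$$

For a large system and a narrow line, the quantum occupation $\sinh^2\theta$ is therefore at least $f_0(1-A)^2/4A$. This exceeds Eq. (1) whenever $f_0<1$, and remains informative for $A>f_0$, where Eq. (1) gives nothing [15].

In conclusion, the weakness of Bragg scattering sets an exact lower bound on the quantum depletion of a trapped gas at any temperature. The bound is optimal for large, weakly depleted condensates. These results take the line strengths as input; they do not derive Eq. (7) from a hamiltonian, and no data have been reanalyzed. They show that a scan of the line strength over wavevector [2,16] can certify the full Bogoliubov depletion without assuming Bogoliubov theory. Combined with a measurement of the condensate fraction [4] near zero temperature, the same scan can certify the pair correlations in the condensate wavefunction.

---

[1] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **83**, 2876 (1999).

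[2] J. Steinhauer, R. Ozeri, N. Katz, and N. Davidson, Phys. Rev. Lett. **88**, 120407 (2002).

[3] F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[4] R. Lopes *et al.*, Phys. Rev. Lett. **119**, 190404 (2017).

[5] OpenAI, *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas*, preprint (2026), github.com/openai/math. It is not used in our proofs.

[6] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[7] L. Pitaevskii and S. Stringari, Phys. Rev. B **47**, 10915 (1993). The sharp form (1) is in their note 17. Pairing a particle operator with the density through their commutator is the idea of Refs. [6,7], building on Bogoliubov's inequality.

[8] Yu. E. Lozovik, I. L. Kurbakov, G. E. Astrakharchik, and J. Boronat, arXiv:2007.16050.

[9] We take $U$ finite almost everywhere, so that the eigenstates are complete, and assume finite kinetic energy. The proof of Eq. (4) uses only Eq. (2) and reality. It also holds for any real density matrix with $(B,C)=\langle B^\dagger C\rangle-\langle B^\dagger\rangle\langle C\rangle$, in which case $A$ is the connected equal-time structure factor. That version covers hard cores.

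[10] A. Brunello *et al.*, Phys. Rev. A **64**, 063614 (2001).

[11] For the association of this branch with quantum depletion, see A. Griffin, arXiv:cond-mat/9901172, and M. Pieczarka *et al.*, arXiv:1905.10511.

[12] Completing squares with operators that are not exactly canonical is a standard device; see E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001). A trace of the same square-root form gives the Bogoliubov energy in a trap; see P. Grech and R. Seiringer, Commun. Math. Phys. **322**, 559 (2013).

[13] F. Dalfovo *et al.*, Phys. Rev. A **56**, 3840 (1997).

[14] This is the moment method of M. Kac, W. L. Murdock, and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

[15] A related bound follows from the overlap of density and particle excitations; see S. Stringari, Phys. Rev. B **46**, 2974 (1992), and arXiv:cond-mat/9311024. It involves an off-diagonal two-body correlation function, whereas Eq. (13) uses only the Bragg spectrum and the condensate fraction.

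[16] Equation (4) needs upper bounds on $A$, including unresolved weight. By the $f$-sum rule, the weight above a frequency $\Omega_2$ is at most $\omega_q^0/\Omega_2$. The weight below $\Omega_1$ is at most $\Omega_1$ times the inverse frequency moment, which is bounded by the static response.
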